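\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{thr}{Theorem}[section]
\newtheorem{prp}[thr]{Proposition}
\newtheorem{lmm}[thr]{Lemma}
\newtheorem{crl}[thr]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thr]{Definition}
\newtheorem{rmr}[thr]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\REnd}{REnd}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\coh}{coh}
\DeclareMathOperator{\thick}{thick}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\Area}{Area}
\DeclareMathOperator{\Tw}{Tw}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cM}{\mathcal M}
\newcommand{\cU}{\mathcal U}
\newcommand{\cD}{\mathcal D}
\newcommand{\cO}{\mathcal O}

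\begin{document}

\title[Brane tilings without consistency]{Crepant resolutions and brane tilings without consistency conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A brane tiling with a two-dimensional toric diagram determines a Gorenstein toric threefold. Without any consistency condition, we show that its projective crepant resolutions are the moduli spaces of stable representations of the associated quiver. The universal bundle identifies the derived category of each moduli space with the quotient of the perfect derived category of the Ginzburg algebra by $\nu$ explicit objects. Here $\nu$ is the number of faces of the tiling minus twice the area of the diagram. For consistent tilings $\nu=0$, and this is the known derived equivalence.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The aim of this paper is to describe the derived categories of the crepant resolutions produced by a brane tiling, when no consistency condition is imposed on the tiling.

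A brane tiling determines a quiver with potential $(Q,W)$, the algebra $A=\C Q/(\partial W)$, a lattice polygon $\Delta$, and the affine toric threefold $X$ with toric diagram $\Delta$ (see Section~\ref{prelim}). For a generic stability $\theta$, let $\cM_\theta$ be the moduli space of stable $A$-modules of dimension $(1,\dots,1)$, with universal bundle $\cU$. Mozgovoy \cite[Theorem~4.5]{Moz} proved for geometrically consistent tilings that $\cM_\theta\to X$ is a crepant resolution and that $\cU$ induces a derived equivalence between $\cM_\theta$ and $A$. He also described the fan of $\cM_\theta$ by perfect matchings. Ishii and Ueda proved the equivalence for all consistent tilings \cite{IU3}, and showed that every projective crepant resolution then occurs \cite{IU4}. They had shown earlier that $\cM_\theta$ is a crepant resolution for any non-degenerate tiling \cite{IU1}. Consistency is a strong restriction: in the family of $262144$ tilings examined in \cite{LS}, only $1387$ are consistent. We know of no earlier derived statement for inconsistent tilings.

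We will assume only that $\Delta$ is two-dimensional, that is, $X$ has no torus factor. Let $\Pi$ be the Ginzburg dg algebra of $(Q,W)$, so that $H^0(\Pi)=A$, and put
$$\nu=\#Q_0-2\Area(\Delta).$$
We will prove that $\nu\ge0$, that the spaces $\cM_\theta$ are exactly the projective crepant resolutions of $X$, and that for every generic $\theta$ the universal bundle induces an equivalence
$$\per\Pi/\thick(K_1,\dots,K_\nu)\simeq D^b(\coh\cM_\theta)$$
(Theorem~\ref{main}). The objects $K_l$ are obtained from the cones of $\nu$ arrows by spherical twists. The adjoint functor embeds the derived category of $\cM_\theta$ into that of $\Pi$.

For a tiling without univalent nodes, the equivalence of \cite{Moz} holds in its original form if and only if $\nu=0$, and if and only if the tiling is consistent (Corollary~\ref{criterion}). The equality $\nu=0$ is the usual consistency test in physics \cite{HV,LS}; compare \cite{Gul} for the polygon of zig-zag paths. We will show by examples that $\Pi$ cannot be replaced by $A$, that $\cU$ need not be tilting, and that the spherical twists are needed.

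The proof has three parts. First we resolve the diagonal of $\cM_\theta$, by a codimension argument in the manner of \cite{BKR}. Such resolutions appear in \cite{IN} for Hilbert schemes of orbits and in \cite{BCQ} for consistent tilings. Next we treat special chambers of stabilities by deleting edges until the tiling becomes consistent, and applying the theorem of Ishii and Ueda. For non-degenerate tilings such a reduction is due to Beil \cite{Beil} (see also \cite{BIU}); we give a short proof of the version we need. Finally we reach all other chambers by crossing walls. Spherical twists were used in this way in \cite{CI,IU4}, where the derived equivalence is available and rigid factors occur along compact divisors. Here they can occur along non-compact divisors, and then the subcategory of $D(\Pi)$ defined by $\cM_\theta$ may change.

Section~\ref{prelim} fixes notation and states the results we quote. In Section~\ref{construction} we construct the resolutions and resolve their diagonals. Sections~\ref{reduction} and~\ref{walls} contain the reduction and the wall-crossing. The main theorem is proved in Section~\ref{derived}, and Section~\ref{examples} gives the examples.

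\section{Preliminaries}\label{prelim}

\subsection{Brane tilings}
A brane tiling is a finite bipartite graph $G$ in the real two-torus $T$ whose complement is a union of open discs. Its vertices are called nodes, and they may be univalent or bivalent. The dual quiver $Q\subset T$ has a vertex for each face of $G$, an arrow for each edge, and a face for each node. We identify arrows with edges. Each face of $Q$ is bounded by a directed cycle, and $W$ is the sum of the white cycles minus the sum of the black ones.

Paths and cycles are directed and are composed from right to left. A walk may use arrows in both directions. For an arrow $a\colon s(a)\to t(a)$, let $u_a^\pm$ be the paths completing $a$ to its two faces. Then
$$A=\C Q/(u_a^+-u_a^-\mid a\in Q_1).$$
All face cycles starting at a given vertex are equal in $A$. Taking one for each vertex and summing, we get a central element $\omega$.

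\subsection{Weights and perfect matchings}
Assume that $G$ has a perfect matching. Let $\Lambda$ be the quotient of $\Z^{Q_1}$ in which the boundaries of all faces are identified with one element $\bar\omega$. Every walk has a weight in $\Lambda$. Let $B\subset\Z^{Q_0}$ consist of the vectors with sum zero, define $d\colon\Lambda\to B$ by $d(a)=t(a)-s(a)$, and put $M=\ker d$. Then $M/\Z\bar\omega=H_1(T,\Z)$.

By \cite[Lemma~3.3, Prop.~4.8]{MR}, the group $\Lambda$ is free, and walks with the same source and weight are equal in $A[\omega^{-1}]$. All arrows are invertible in $A[\omega^{-1}]$, so this algebra is Morita equivalent to a commutative ring.

The characteristic function of a perfect matching $I$ gives a map $\chi_I\colon\Lambda\to\Z$ with $\chi_I(\bar\omega)=1$. Therefore
\begin{equation}\label{split}
M\cap\ker\chi_I\to H_1(T,\Z)\quad\text{is an isomorphism.}
\end{equation}
Put $\bar\chi_I=\chi_I|_M$. The difference $\bar\chi_I-\bar\chi_{I'}\in H^1(T,\Z)$ is Poincar\'e dual to the $1$-cycle $I-I'$. The toric diagram $\Delta$ is the convex hull of the points $\bar\chi_I$. Area is normalized so that a minimal lattice triangle has area $1/2$.

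\emph{Throughout the paper we assume that $\Delta$ is two-dimensional.}

Let $\Lambda^+\subset\Lambda$ be the monoid generated by the arrows, and $M^+=M\cap\Lambda^+$.

\begin{lmm}\label{saturated}
We have $\Lambda^+=\{\lambda\in\Lambda\mid\chi_I(\lambda)\ge0\text{ for all }I\}$.
\end{lmm}
\begin{proof}
Let $\lambda\in\Z^{Q_1}$ and $m=\min_I\chi_I(\lambda)\ge0$. By Egerv\'ary's theorem \cite[Ch.~17]{Sch}, there are integers $y_v$, indexed by the nodes, with $\sum y_v=m$ and $\lambda'_a:=\lambda_a-y_v-y_w\ge0$ for each edge $a=vw$. Then $\lambda=\lambda'+m\bar\omega$ in $\Lambda$. The other inclusion is clear.
\end{proof}

Thus $\Lambda^+$ is saturated (contrary to \cite[Remark~3.7]{Moz}), and $X=\Spec\C[M^+]$ is the Gorenstein toric threefold defined by the cone over $\Delta$. We denote its torus-fixed point by $o$, and the character of weight $\lambda$ by $z^\lambda$.

\subsection{Moduli spaces}
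Let $R(A)\subset\C^{Q_1}$ be the scheme of $A$-modules of dimension $(1,\dots,1)$. A point $x$ gives a module $E_x$. Its cosupport is $I_x=\{a\mid x_a=0\}$, and its support is the subquiver formed by all vertices and the remaining arrows. The module is indecomposable if and only if its support is connected. The holonomy of a closed walk in the support is the product of the numbers $x_a^{\pm1}$ along it.

The variety $V=\Spec\C[\Lambda^+]\subset R(A)$ is the closure of the torus $T_\Lambda=\Hom(\Lambda,\C^*)$. The group $T_B=\Hom(B,\C^*)$ acts by base change, with affine quotient $\pi\colon V\to X$.

For $\theta\in B$ and $S\subset Q_0$ write $\theta(S)=\sum_{i\in S}\theta(i)$. A module $E_x$ is $\theta$-stable if $\theta(S)>0$ for the vertex set $S$ of each proper nonzero submodule. We call $\theta$ generic if $\theta(S)\ne0$ for all proper nonempty $S$. In this case there is a fine moduli space $\cM_\theta=R(A)/\!\!/_\theta T_B$ with a universal bundle $\cU=\bigoplus_{i\in Q_0}L_i$ \cite{King}.

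\subsection{Consistency conditions}
\begin{dfn}
A tiling is non-degenerate if each edge lies in a perfect matching. It is consistent if, in addition, $A\to A[\omega^{-1}]$ is injective.
\end{dfn}

This agrees with the other usual definitions \cite[Theorem~1.1]{IU2}, \cite{Boc}, and includes the geometrically consistent tilings of \cite{Moz}.

\begin{thr}[{\cite[Theorem~1.4]{IU3}, \cite[Corollary~1.2]{IU4}}]\label{IU}
Let $G$ be consistent. For generic $\theta$, the bundle $\cU$ is tilting and $A\to\End(\cU)$ is an isomorphism. Every projective crepant resolution of $X$ is of the form $\cM_\theta$.
\end{thr}

\begin{rmr}\label{K0}
In this situation the classes of the $L_i^\vee$ form a basis of $K_0(\cM_\theta)$, and $\#Q_0$ equals the Euler number $2\Area(\Delta)$ of $\cM_\theta$ \cite[Section~8]{IU4}.
\end{rmr}

\subsection{The Ginzburg algebra}
The dg algebra $\Pi$ \cite{Gin} is the path algebra on the arrows $a$, reversed arrows $a^*$ of degree $-1$, and loops $t_i$ of degree $-2$. Its differential sends $a^*$ to $u_a^+-u_a^-$ and $t_i$ to $\sum_ae_i[a,a^*]e_i$. Let $D(\Pi)$ be the derived category of left dg modules and $\per\Pi$ its subcategory of compact objects. We call a dg module finite if its total cohomology is finite-dimensional.

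For any potential, $\Pi$ is homologically smooth and $3$-Calabi-Yau \cite[Theorem~6.3]{Kel2}. By \cite[Lemma~4.1]{Kel1}, a finite module $N$ is perfect and satisfies
\begin{equation}\label{duality}
\Hom(N,N')^*\cong\Hom(N',N[3]),\qquad N'\in D(\Pi).
\end{equation}
Unless indicated otherwise, $\RHom$ and $\Ext$ of modules are taken over $\Pi$. For $A$-modules $E,E'$, the standard bimodule resolution of $\Pi$ represents $\RHom(E,E')$ by a complex
\begin{multline}\label{complex}
\bigoplus_i\Hom(E_i,E'_i)\to\bigoplus_a\Hom(E_{s(a)},E'_{t(a)})\\
\to\bigoplus_a\Hom(E_{t(a)},E'_{s(a)})\to\bigoplus_i\Hom(E_i,E'_i).
\end{multline}
Its cohomology in degrees $0$ and $1$ is $\Hom_A(E,E')$ and $\Ext^1_A(E,E')$.

A finite-dimensional $A$-module $F$ with $\End F=\C$ and $\Ext^1(F,F)=0$ is spherical, by \eqref{duality}. The twist
$$\Tw_F(N)=\cone\bigl(\RHom(F,N)\otimes F\to N\bigr)$$
is then an autoequivalence of $D(\Pi)$ given by a bimodule. Its inverse sends $N$ to the fibre of a map $N\to\RHom(F,N)[3]\otimes F$ \cite{ST,AL}.

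For an arrow $a$, let $C_a$ be the cone of the right multiplication $\Pi e_{t(a)}\to\Pi e_{s(a)}$ by $a$. We have $\RHom(C_a,N)=0$ if and only if $a\colon e_{s(a)}N\to e_{t(a)}N$ is a quasi-isomorphism.

\section{Construction of crepant resolutions}\label{construction}

\subsection{Toric charts}
For non-degenerate tilings the following description goes back to \cite{IU1}; see also \cite[Section~4]{Moz}. We need it in general.

Regard a cosupport $I$ as a subgraph of $G$. An edge of $I$ is called isolated if it is a connected component of $I$. The union of the two faces of $Q$ along an isolated edge is called a tile. Let $J\subset I$ be the union of the other components.

\begin{prp}\label{charts}
Let $I\ne\emptyset$ be the cosupport of an indecomposable module $E_x$.
\begin{enumerate}
\item The graph $I$ contains all nodes, and one of the following holds: $J$ is empty $(k=1)$; $J$ is a circle and $T\setminus J$ is an annulus $(k=2)$; $J$ consists of three chains joining a white and a black node and $T\setminus J$ is a disc $(k=3)$. Moreover, $I$ contains exactly $k$ perfect matchings $I_1,\dots,I_k$ and is their union.
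\item A module with cosupport $I$ is determined up to isomorphism by its holonomy, which is a character of $H_1(T\setminus J,\Z)$.
\item The open subscheme $\{y\mid I_y\subset I\}$ of $R(A)$ is $\Spec\C[\Lambda_I]$, where
$$\Lambda_I=\{\lambda\in\Lambda\mid\chi_{I_l}(\lambda)\ge0,\ 1\le l\le k\}.$$
In particular $x\in V$. The vectors $\bar\chi_{I_l}$ are part of a basis of $M^\vee$.
\end{enumerate}
\end{prp}
\begin{proof}
All face cycles take the same value at $x$, so all of them vanish and $I$ contains all nodes. For $a\in I$, the relation $u_a^+(x)=u_a^-(x)$ shows that one end of $a$ is univalent in $I$ if and only if the other is. So all nodes of $J$ have valence at least $2$.

The support is connected, hence so is $T\setminus J$. Therefore $J$ does not contain two disjoint circles, and its Euler number is at least $-1$. If nonempty, $J$ is thus a circle, a figure eight, or three chains with common ends. The number of nodes of $J$ is even, because this is true for $G$. This excludes the figure eight and three chains whose ends have the same colour. The rest of (1) is immediate.

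The support together with the tiles is a deformation retract of $T\setminus J$. The holonomy around a tile is trivial by the relations. This gives (2).

The scheme in (3) is $\Spec\C[P]$, where $P$ is the commutative monoid generated by the arrows and by inverses of the arrows outside $I$, modulo $u_a^+=u_a^-$. Let $P_0$ be the quotient of $\Z^{Q_1\setminus I}$ by the boundaries of the tiles. It maps to $P$. In all three cases $H_1(T\setminus J)\to H_1(T)$ is injective, so $P_0$ embeds into $\Lambda/\Z\bar\omega$.

Choose a node of valence $k$ in $I$, with edges $a_l\in I_l$. We claim that the map $P_0\times\mathbb N^k\to P$ defined by the $a_l$ is surjective. Work up to factors from $P_0$. All faces have the same product, so each isolated edge equals $a_1\cdots a_k$. If both ends of an edge are bivalent in $J$, its relation identifies its two neighbours in $J$. If $k=3$ and the chain starting with $a_l$ has a second edge, the relation for $a_l$ identifies that edge with $\prod_{m\ne l}a_m$. This proves the claim.

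As $\chi_{I_l}(a_m)=\delta_{lm}$ and $\chi_{I_l}(P_0)=0$, the composite $P_0\times\mathbb N^k\to P\to\Lambda$ is injective. Its image generates $\Lambda$. Hence $\Lambda=P_0\oplus\Z^k$ and $P=\Lambda_I$. Finally $d(P_0)=B$, since the support is connected. So the projection $M\to\Z^k$ is surjective.
\end{proof}

\begin{crl}\label{crepant}
For generic $\theta$, we have $\cM_\theta=V/\!\!/_\theta T_B$, and $\pi\colon\cM_\theta\to X$ is a projective crepant resolution. The nonzero cones of its fan are spanned by the vectors $\bar\chi_{I_1},\dots,\bar\chi_{I_k}$, where $I_1,\dots,I_k$ are perfect matchings whose union is the cosupport of a $\theta$-stable module.
\end{crl}
\begin{proof}
If $x$ is stable and $I_y\subset I_x$, then $y$ is stable. So the stable locus is covered by $T_\Lambda$ and by charts as in Proposition~\ref{charts}. It is therefore an open subscheme of $V$. The quotients $\Spec\C[\Lambda_I\cap M]$ are the smooth toric varieties of the stated cones. The resolution is crepant because $\bar\chi_{I_l}(\bar\omega)=1$.
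\end{proof}

\subsection{Resolution of the diagonal}

\begin{lmm}\label{purity}
Let $x,y\in V$ satisfy $\Hom(E_x,E_y)=\Hom(E_y,E_x)=0$. Then $\RHom(E_x,E_y)=0$.
\end{lmm}
\begin{proof}
Such pairs form an open set $\Omega\subset V\times V$. On $\Omega$ the first map of \eqref{complex} is fibrewise injective, and the last is fibrewise surjective by \eqref{duality}. So the complex reduces to a map between vector bundles of equal rank. Its determinant vanishes exactly where $\Ext^1_A(E_x,E_y)\ne0$.

If $\omega(x)\ne\omega(y)$, this group is zero because $\omega$ is central. If $\omega(x)=\omega(y)\ne0$, any extension is an $A[\omega^{-1}]$-module. It splits, because non-isomorphic simple modules over a commutative ring have no extensions. So the determinant can vanish only where $\omega(x)=\omega(y)=0$. This set has codimension two in the irreducible variety $V\times V$. By the principal ideal theorem, the determinant has no zeros on $\Omega$.
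\end{proof}

Let $D(\cM_\theta)$ be the derived category of quasi-coherent sheaves. Consider
\begin{align*}
\Phi_\theta&\colon D(\cM_\theta)\to D(\Pi),&\mathcal F&\mapsto R\Gamma(\cU\otimes\mathcal F),\\
\Psi_\theta&\colon D(\Pi)\to D(\cM_\theta),&N&\mapsto\cU^\vee\otimes^L_\Pi N.
\end{align*}
Both functors preserve direct sums, $\Psi_\theta$ is left adjoint to $\Phi_\theta$, and $\Phi_\theta(\cO_x)=E_x$. (In \cite{Moz} right modules are used, which exchanges $\cU$ and $\cU^\vee$.)

\begin{thr}\label{diagonal}
For generic $\theta$, the complex $p_2^*\cU^\vee\otimes^L_\Pi p_1^*\cU$ on $\cM_\theta\times\cM_\theta$, that is,
$$\bigoplus_iL_i\boxtimes L_i^\vee\to\bigoplus_aL_{t(a)}\boxtimes L_{s(a)}^\vee\to\bigoplus_aL_{s(a)}\boxtimes L_{t(a)}^\vee\to\bigoplus_iL_i\boxtimes L_i^\vee,$$
resolves the structure sheaf of the diagonal. The functor $\Phi_\theta$ is fully faithful.
\end{thr}
\begin{proof}
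The fibre at $(x,y)$ is dual to $\RHom(E_x,E_y)$. By Lemma~\ref{purity} the complex is exact off the diagonal. The diagonal has codimension three in a smooth variety, and the complex has length three. By the acyclicity lemma \cite[Lemme~1.8]{PS}, it has cohomology only at the right end.

Near $(x,x)$, choose a spanning tree in the support of $x$ and trivialize the $L_i$ so that its arrows equal $1$. The last cokernel becomes the quotient of $\cO$ by the functions $p_1^*x_a-p_2^*x_a$. The functions $x_a$ embed this open part of $\cM_\theta$ into an affine space, so their differences generate the ideal of the diagonal. Thus the trace map from our complex to the structure sheaf of the diagonal is a quasi-isomorphism. This map of kernels induces the counit $\Psi_\theta\Phi_\theta\to\mathrm{id}$.
\end{proof}

We denote the essential image of $\Phi_\theta$ by $\cD_\theta$. It is a triangulated subcategory closed under direct sums.

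\section{Reduction to a consistent tiling}\label{reduction}

The next lemma is essentially contained in \cite{Beil}. The choice of a minimal disc in its proof follows \cite{IU2}.

\begin{lmm}\label{edge}
Let $G$ be non-degenerate and not consistent. There is an arrow $c$ such that for every perfect matching $I$ there is a perfect matching $I'\not\ni c$ with $\bar\chi_{I'}=\bar\chi_I$.
\end{lmm}
\begin{proof}
Grade $A$ by $\deg=\sum_I\chi_I$. All arrows have positive degree and there are no univalent nodes, so $\deg a$ and $\deg u_a^\pm$ are less than $\deg\omega$.

We work in the universal cover of $T$. Call two paths with the same source and target comparable if, in $A$, one is the other times a nonnegative power of $\omega$. As $G$ is not consistent, there is an incomparable pair. Comparability is preserved by concatenating pairs and by multiplying either path by $\omega$. So we may cut out cycles and cut at common vertices. This produces, from the arrows of any incomparable pair, an incomparable pair whose union is a Jordan curve (one of the paths may be trivial). Choose such a pair $(p,q)$ enclosing a disc $D$ with the fewest faces. Then
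\begin{itemize}
\item[$(*)$] two paths in $D$ with the same source and target are comparable if some arrow of $\partial D$ lies on neither.
\end{itemize}

Suppose that $q$ is trivial. Write $p=p'a$, and let $u$ complete $a$ to its face inside $D$. By $(*)$ and $\deg u<\deg\omega$, we get $p'=\omega^ku$ with $k\ge0$. Then $p=\omega^{k+1}q$, a contradiction. So $p$ and $q$ have last arrows $a_p$ and $a_q$.

Incoming and outgoing arrows alternate around a vertex. Hence some arrow $c$ leaves the common target of $p,q$ into the interior of $D$. The faces of $D$ along $a_p$ and $a_q$ have different colours. So we can name the paths $u_c^\pm$ as $u,u'$ in such a way that $u$ avoids $a_q$ and $u'$ avoids $a_p$.

We claim that every path $r$ from $\partial D$ to $t(c)$ lies in $cA$. We may assume that only the first vertex of $r$ is on $\partial D$, so that $r\subset D$. By symmetry, let this vertex split $p$ as $p_2p_1$. The paths $r$ and $cp_2$ are comparable by $(*)$. If $r\notin cA$, then $cp_2=\omega^kr$ with $k\ge1$, and $p_2$ is nontrivial by degree. Consider
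$$v=urp_1=u'rp_1,\qquad\deg v=\deg p-(k-1)\deg\omega.$$
The first expression for $v$ and the path $p$ avoid $a_q$, so $p=\omega^{k-1}v$. The second expression and $q$ avoid $a_p$, so $v$ and $q$ are comparable. Then $p$ and $q$ are comparable, a contradiction. The claim follows.

Now let $c\in I$. Let $S\subset Q_0$ consist of the vertices from which $t(c)$ can be reached by a path avoiding $I$. Suppose that $s(c)\in S$. Composing with $u_c^+$ gives a nontrivial cycle $\gamma$ at $t(c)$ with $\chi_I(\gamma)=0$. By \eqref{split} it is not contractible. A high power of $\gamma$ then lifts to a path from outside $D$ to $t(c)$, and so lies in $cA$. This contradicts $\chi_I(\gamma)=0$. Hence $s(c)\notin S$.

The function $a\mapsto\chi_I(a)+1_S(s(a))-1_S(t(a))$ is nonnegative, has sum $1$ on each face, vanishes at $c$, and agrees with $\chi_I$ on $M$. It defines $I'$.
\end{proof}

\begin{prp}\label{subtiling}
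There are a consistent tiling $G'\subset G$ with toric diagram $\Delta$ and a forest $\Sigma\subset Q_1$ of $\nu$ arrows with the following property. Let $Q',A'$ be the quiver and algebra of $G'$, and $\rho\colon Q_0\to Q'_0$ the map given by inclusion of faces. Then the fibres of $\rho$ are the components of $(Q_0,\Sigma)$, and there are isomorphisms
$$e_jA[\Sigma^{-1}]e_i\cong e_{\rho(j)}A'e_{\rho(i)},$$
compatible with multiplication, which send the arrows of $\Sigma$ to trivial paths.
\end{prp}
\begin{proof}
Let $H\subset G$ be a minimal subgraph containing all nodes whose perfect matchings still have convex hull $\Delta$. Every edge of $H$ lies in a perfect matching of $H$. As $\dim\Delta=2$, the graph $H$ contains two homologically independent circles. They meet, so they lie in one component $G'$, and all faces of $G'$ are discs. The other components lie in these discs, so their matchings do not affect $\bar\chi_I$. By minimality they are single edges.

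Let $\Sigma$ be a maximal forest in $Q$ consisting of arrows outside $H$. Its components correspond to the faces of $G'$. Deleting $\Sigma$ from $G$ gives a tiling with as many faces as $G'$. This tiling is therefore $G'$ with some trees attached, and the nodes outside $G'$ are matched in pairs by $H$. Take a leaf farthest from $G'$. It is matched with its neighbour. That neighbour is bivalent, since any further leaf attached to it could not be matched. We remove these two nodes and repeat. Thus $G'$ is reached from $G$ by steps of two kinds.

The first step deletes an edge $a$ with $s(a)\ne t(a)$. Inverting $a$ amounts to contracting it in $Q$. The relations for the other arrows become those of the new tiling. The relation for $a$ equates two adjacent face cycles at $s(a)$. It follows from the other relations by going around $s(a)$ the other way. The groups $\Lambda$ and $B$ are divided by $a$ and by $d(a)\ne0$, so $M$ is unchanged.

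The second step removes a leaf edge $a$ and the next edge $b$. Their relations say that $b$ is a trivial path and express $a$ through the other arrows. So the algebra and $\Lambda$ are unchanged.

This gives the required isomorphisms. It also identifies the lattices $M$ of $G$ and $G'$, compatibly with $\bar\chi_I$ for $I\subset H$. Hence $G'$ has diagram $\Delta$. It is non-degenerate, and it is consistent by minimality and Lemma~\ref{edge}. Finally $\#\Sigma=\#Q_0-\#Q'_0=\nu$ by Remark~\ref{K0}.
\end{proof}

\begin{crl}\label{chamber}
For every generic stability $\theta'$ of $G'$ there is a generic $\theta$ such that $\cM_\theta\cong\cM_{\theta'}$ over $X$, the arrows of $\Sigma$ vanish nowhere on $\cM_\theta$, and $L_i\cong L'_{\rho(i)}$. For this $\theta$, the map $A[\Sigma^{-1}]\to\REnd(\cU)$ is a quasi-isomorphism.
\end{crl}
\begin{proof}
Choose $\eta\in B$ whose sums over the fibres of $\rho$ give $\theta'$. Put $\theta=\eta+n\sum_{a\in\Sigma}d(a)$ with $n\gg0$. View a $\theta'$-stable $A'$-module as an $A$-module on which $\Sigma$ acts invertibly. Let $S$ be the vertex set of a proper nonzero submodule. No arrow of $\Sigma$ leaves $S$. If one enters $S$, then $\theta(S)>0$ because $n$ is large. Otherwise $\theta(S)=\theta'(\rho(S))>0$.

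These are finitely many strict inequalities, so we may perturb and rescale $\theta$ to make it generic. We obtain an open embedding $\cM_{\theta'}\subset\cM_\theta$ of varieties proper over $X$. It is an isomorphism. The last statement follows from Theorem~\ref{IU}.
\end{proof}

\begin{lmm}\label{nakayama}
Let $\theta$ be generic, and let $\Sigma$ be any set of arrows vanishing nowhere on $\cM_\theta$ such that $A[\Sigma^{-1}]\to\REnd(\cU)$ is a quasi-isomorphism. Then
$$\cD_\theta=\{N\in D(\Pi)\mid\RHom(C_a,N)=0\text{ for all }a\in\Sigma\}.$$
\end{lmm}
\begin{proof}
The right side $\mathcal C$ consists of the dg modules on whose cohomology $\Sigma$ acts invertibly. It contains $\cD_\theta$. Any $N\in\mathcal C$ is the homotopy colimit of its truncations from above, which lie in $\mathcal C$. So it suffices to treat $N$ bounded above.

By the projection formula, $\Phi_\theta\Psi_\theta=A[\Sigma^{-1}]\otimes^L_\Pi-$. The fibre $N'$ of the unit $N\to\Phi_\theta\Psi_\theta N$ is therefore bounded above and lies in $\mathcal C$. Theorem~\ref{diagonal} gives $\Psi_\theta N'=0$. Suppose that $N'\ne0$, with top cohomology $H$. This is an $A[\Sigma^{-1}]$-module. The cohomology of $\Phi_\theta\Psi_\theta N'$ in the same degree is $A[\Sigma^{-1}]\otimes_AH=H$, a contradiction. Hence $N\in\cD_\theta$.
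\end{proof}

\section{Wall-crossing}\label{walls}

The hyperplanes $\theta(S)=0$ divide $B\otimes\mathbb R$ into chambers. Let $\theta^\pm$ lie in adjacent chambers, and let $\theta^0$ be a general point of the wall between them. Then $\theta^0$ vanishes on exactly two proper nonempty subsets, $S$ and $S'=Q_0\setminus S$. Let $\theta^+(S)>0$. We write $\cM_\pm,\cU_\pm,\Phi_\pm,\Psi_\pm,\cD_\pm$ for the corresponding objects.

A module in $\cM_\pm$ is either $\theta^0$-stable, and then belongs to both spaces, or has two $\theta^0$-stable factors $F,F'$ with vertex sets $S,S'$. The factor $F$ is the submodule in $\cM_+$ and the quotient in $\cM_-$. Conversely, a non-split extension of two such modules belongs to the corresponding moduli space. The sum $F\oplus F'$ is a limit of the extension under $T_B$. So it belongs to $V$ and has the same image in $X$.

\begin{dfn}
A point $x\in\cM_\pm$ is special if it is not $\theta^0$-stable and $\pi(x)\ne o$. A factor is contractible if all closed walks in its support are contractible in $T$.
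\end{dfn}

\begin{rmr}\label{cycles}
Let $x\in\cM_\pm$ have two factors. Then $I_x$ contains a perfect matching. By \eqref{split}, the weight of a closed walk in the support is determined by its homology class. If $n\in M^+$ and $z^n(x)\ne0$, then $n$ is a sum of weights of cycles in the support, and each of these lies in one factor. In particular, a special point has a non-contractible factor.
\end{rmr}

\begin{lmm}\label{rigid}
Let $x$ be a special point whose factor $F$ is contractible. Then
\begin{enumerate}
\item every closed walk in $Q$ with all vertices in $S$ is contractible;
\item $F$ is spherical;
\item $\Ext^1(F,F')$ and $\Ext^1(F',F)$ are one-dimensional.
\end{enumerate}
\end{lmm}
\begin{proof}
The support of $F'$ contains a non-contractible simple closed walk $\gamma$. By Proposition~\ref{charts}, the graph $J\subset I_x$ is empty or is a circle parallel to $\gamma$.

(1) Let $a\in I_x$ have both ends in $S$. If $a\in J$, close it up by a walk in the support of $F$. The result crosses $J$ once, so it must meet $\gamma$. But the two have no common vertex. Hence $a$ is isolated. The paths $u_a^\pm$ are then nonzero at $x$. They stay in $S$, because all nonzero arrows between $S$ and $S'$ have the same direction. So any closed walk with vertices in $S$ is homotopic to one in the support of $F$.

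(2) Consider a deformation $(\tilde x_a)$ of $F$ over $\C[\varepsilon]/(\varepsilon^2)$. The support is connected, so $\omega$ acts by the same scalar at all vertices of $S$. This scalar is zero, since some face has vertices in both $S$ and $S'$. For $a\in I_x$ with both ends in $S$, the path $u_a^+$ acts invertibly, and hence $\tilde x_a=0$.

On the support write $\tilde x_a=x_a(1+\varepsilon\xi_a)$. The cochain $\xi$ vanishes on the boundary of each tile with vertices in $S$. A simple closed walk in the support of $F$ bounds a disc in $T$. The support of $F'$ is connected, avoids this walk, and contains $\gamma$, so it lies outside the disc. Thus all vertices of the disc are in $S$. Each of its faces contains an arrow of $I_x$, which is isolated by the proof of (1). So the disc is a union of tiles. It follows that $\xi$ is a coboundary, and the deformation is trivial.

(3) By \eqref{complex}, the Euler characteristic of $\RHom(F,F')$ is the number of arrows entering $S$ minus the number leaving it, which is zero. There are no homomorphisms between $F$ and $F'$. By \eqref{duality}, the two groups have the same dimension $r\ge1$. The non-split extensions $0\to F\to E\to F'\to0$ give pairwise non-isomorphic indecomposable modules parametrized by $\mathbb P^{r-1}$. It suffices to show that at most one of them has a given cosupport $I$.

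Let $J$ now refer to this $I$. By Proposition~\ref{charts}(2), we need to show that the support of $F'$ carries all of $H_1(T\setminus J)$. If $J\ne\emptyset$, then $T\setminus J$ is an annulus with core $\gamma$, and we are done.

If $J=\emptyset$, the support of $E$ and the tiles form a cell decomposition of $T$. Let $Z$ and $Z'$ be the subcomplexes of cells with all vertices in $S$ and in $S'$, respectively. A tile is bounded by two paths with the same source and target, and these paths cannot leave $S$. So each tile outside $Z\cup Z'$ is a band joining an arc of $Z'$ to an arc of $Z$ (the arcs may be points). Hence $T\setminus Z$ deformation retracts onto $Z'$. Poincar\'e duality gives an exact sequence
$$H_1(T\setminus Z)\to H_1(T)\cong H^1(T)\to H^1(Z).$$
The last map is zero because $F$ is contractible. So $H_1(Z')\to H_1(T)$ is surjective.
\end{proof}

\begin{prp}\label{twist}
There is a composition $\tau$ of spherical twists and their inverses such that
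\begin{enumerate}
\item $\tau E_x\cong E_x$ for $x$ in the dense torus;
\item $\RHom(\tau E_x,E_y)=0$ for all $x\in\cM_+$, $y\in\cM_-$ with $\pi(x)\ne\pi(y)$.
\end{enumerate}
\end{prp}
\begin{proof}
By \eqref{duality}, the statement is unchanged if we exchange the two chambers and replace $\tau$ by $\tau^{-1}$.

Assume first that no special point of $\cM_+$ or $\cM_-$ has a contractible factor. We take $\tau=\mathrm{id}$. Let $\RHom(E_x,E_y)\ne0$. By Lemma~\ref{purity}, the two modules are isomorphic or have a common factor. To prove $\pi(x)=\pi(y)$ we may assume, by symmetry, that $x$ is special and that there is a common factor.

Both factors of $x$ contain non-contractible simple closed walks. These are disjoint, hence parallel. Let $\gamma$ be the one in the common factor, and $m$ its weight. A cycle in any factor of $x$ or $y$ avoids one of the two walks, so its class is a multiple of the class of $\gamma$. By Remark~\ref{cycles}, the functions $z^n$ with $n\in M^+\setminus\Z m$ vanish at both $x$ and $y$. For $n=km$, both values equal the $k$-th power of the holonomy of $\gamma$. Hence $\pi(x)=\pi(y)$.

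In the remaining case we may assume that some special point has contractible $F$. By Lemma~\ref{rigid}(1), this then holds for all special points. Such a factor has trivial holonomy, so it is determined by its support. Let $F_1,\dots,F_m$ be the distinct factors with vertex set $S$ that occur at special points. They are spherical, and we put $\tau=\Tw_{F_1}\cdots\Tw_{F_m}$.

The torus $T_\Lambda$ fixes $F_l$ up to isomorphism and changes the holonomy of the accompanying non-contractible factor. So $F_l\oplus F'$ belongs to $V$ for infinitely many non-isomorphic $\theta^0$-stable modules $F'$. Let $E$ be a $\theta^0$-semistable module in $V$ that does not have $F_l$ as a factor. Choosing $F'$ not to be a factor of $E$ either, we get $\RHom(F_l,E)=0$ from Lemma~\ref{purity}. Thus $\Tw_{F_l}$ fixes $E$. In particular $\tau$ fixes all $\theta^0$-stable modules $E_x$, which gives (1).

Let $x\in\cM_+$ be special, with $0\to F_l\to E_x\to F'\to0$. Lemma~\ref{rigid} gives $\Hom(F_l,E_x)=\C$ and $\Ext^1(F_l,E_x)=\C$. Also $\Ext^3(F_l,E_x)=\Hom(E_x,F_l)^*=0$. The Euler characteristic is zero, so $\Ext^2(F_l,E_x)=0$. Hence $\Tw_{F_l}E_x$ is the cone of a map $F_l\oplus F_l[-1]\to E_x$, and is an extension
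$$0\to F'\to\Tw_{F_l}E_x\to F_l\to0.$$
It is indecomposable, so it is the unique point of $\cM_-$ with these factors. The other twists fix both this module and $E_x$.

We conclude that $\tau$ induces a bijection over $X$ between the points of $\cM_+$ and $\cM_-$ outside $\pi^{-1}(o)$. If $\pi(x)\ne\pi(y)$, one of these two points is not $o$. So either $\tau E_x,E_y$ are distinct points of $\cM_-$, or $E_x,\tau^{-1}E_y$ are distinct points of $\cM_+$. Now (2) follows from Lemma~\ref{purity}.
\end{proof}

\begin{prp}\label{images}
We have $\tau\cD_+=\cD_-$.
\end{prp}
\begin{proof}
By symmetry it suffices to prove $\tau\cD_+\subset\cD_-$. The \v Cech resolution shows that $D(\cM_+)$ is generated under sums, shifts and cones by the sheaves $j_*\cO_U$, where $j\colon U=\Spec R\to\cM_+$ is an affine open set. So we must show that
$$N=\tau\bigl(\Gamma(U,\cU_+)\bigr)$$
lies in $\cD_-$. This is a dg module over $\Pi\otimes R$. It is perfect over $R$, by the formulas for the twists and their inverses.

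As $\Pi$ is smooth, $\Psi_-N$ is a perfect complex on $U\times\cM_-$. Its fibre at $(x,y)$ is dual to $\RHom(\tau E_x,E_y)$. By Proposition~\ref{twist}(2), its support lies in $U\times_X\cM_-$ and so is proper over $U$. By Proposition~\ref{twist}(1), the support dominates $U$, and hence maps onto $U$. It follows that $\Phi_-\Psi_-N$ is perfect over $R$. We can therefore test whether the unit $N\to\Phi_-\Psi_-N$ is an isomorphism on the derived fibres at closed points $x\in U$.

Put $N_x=\tau E_x$ and complete the unit to a triangle
$$N'\to N_x\to\Phi_-\Psi_-N_x\to N'[1].$$
All its terms are finite. We have $\Psi_-N'=0$, so $\RHom(N',\Phi_-\Psi_-N_x)=0$. By \eqref{duality} the last map is zero, and the triangle splits. But $N_x$ is indecomposable, and $\Psi_-N_x\ne0$ because the support maps onto $U$. Hence $N'=0$.
\end{proof}

\section{Derived categories}\label{derived}

\begin{thr}\label{main}
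Let $G$ be any brane tiling with a two-dimensional toric diagram $\Delta$. Then the spaces $\cM_\theta$, for generic $\theta$, are exactly the projective crepant resolutions of $X$. The number $\nu=\#Q_0-2\Area(\Delta)$ is nonnegative, and there are arrows $a_1,\dots,a_\nu$ with the following property.

For every generic $\theta$ there is a composition $\tau_\theta$ of twists along spherical $A$-modules and their inverses such that, with $K_l=\tau_\theta C_{a_l}\in\per\Pi$,
\begin{enumerate}
\item $\Phi_\theta$ is an equivalence from $D(\cM_\theta)$ to
$$\{N\in D(\Pi)\mid\RHom(K_l,N)=0,\ 1\le l\le\nu\};$$
\item $\Psi_\theta$ induces an equivalence
$$\per\Pi/\thick(K_1,\dots,K_\nu)\to D^b(\coh\cM_\theta).$$
\end{enumerate}
\end{thr}
\begin{proof}
The first assertion follows from Corollaries~\ref{crepant} and~\ref{chamber} and Theorem~\ref{IU}. Let $a_1,\dots,a_\nu$ be the arrows of the forest in Proposition~\ref{subtiling}, and let $\theta^*$ be a stability given by Corollary~\ref{chamber}. By Theorem~\ref{diagonal} and Lemma~\ref{nakayama}, statement (1) holds for $\theta^*$ with $\tau_{\theta^*}=\mathrm{id}$. Join $\theta^*$ to $\theta$ by a sequence of adjacent chambers. Proposition~\ref{images} gives $\tau_\theta$ with $\cD_\theta=\tau_\theta\cD_{\theta^*}$. This proves (1).

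The kernel of $\Psi_\theta$ is the left orthogonal of $\cD_\theta$. By (1) it is the localizing subcategory generated by the compact objects $K_l$, and $\Psi_\theta$ identifies $D(\cM_\theta)$ with the quotient by it. By the localization theorem \cite[Theorem~2.1]{Nee}, the functor in (2) is fully faithful, and every object of its target is a summand of an object in its image. It remains to show that the source is idempotent complete.

The functor $\tau_\theta$ identifies the sources for $\theta^*$ and $\theta$, so we may take $\theta=\theta^*$. Then the bundles $\Psi_\theta(\Pi e_i)=L_i^\vee$ generate $K_0(\cM_\theta)$, by Remark~\ref{K0}. A dense triangulated subcategory whose objects generate $K_0$ is the whole category \cite[Theorem~2.1]{Tho}. So the functor is an equivalence for $\theta^*$, and its source is idempotent complete.
\end{proof}

\begin{crl}\label{criterion}
Assume that $G$ has no univalent nodes, and let $\theta$ be generic. The following are equivalent.
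\begin{enumerate}
\item $G$ is consistent.
\item $\cU^\vee\otimes^L_A-\colon\per A\to D^b(\coh\cM_\theta)$ is an equivalence.
\item $\Phi_\theta\colon D(\cM_\theta)\to D(\Pi)$ is an equivalence.
\item $\#Q_0=2\Area(\Delta)$.
\end{enumerate}
\end{crl}
\begin{proof}
Theorem~\ref{IU} gives (1)$\Rightarrow$(2), and Lemma~\ref{nakayama} with $\Sigma=\emptyset$ gives (2)$\Rightarrow$(3). If (3) holds, then all $K_l$ vanish, and so do all $C_{a_l}$. But as there are no univalent nodes, there is a one-dimensional $A$-module at $s(a_l)$ on which all arrows act by zero. So $C_{a_l}\ne0$, and we must have $\nu=0$. If $\nu=0$, the proof of Proposition~\ref{subtiling} shows that $G$ is $G'$ with trees attached. Hence $G=G'$.
\end{proof}

\begin{rmr}
Under these conditions $\Pi\simeq\REnd(\cU)\simeq A$, so Theorem~\ref{main}(2) becomes the equivalence of \cite{Moz,IU3}.
\end{rmr}

\section{Examples}\label{examples}

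\subsection{The Ginzburg algebra is needed}
Take the tiling of $\C^3$ and replace one edge by three parallel edges. The quiver has arrows $a\colon0\to1$, $b\colon1\to2$, $c\colon2\to0$ and loops $y,z$ at $0$. We have $W=cba\eta$ with $\eta=yz-zy$, and $\nu=2$. The relations say that $cba$ commutes with $y,z$ and that
$$ba\eta=a\eta c=\eta cb=0.$$
For generic $\theta$ with $\theta(2)<0<\theta(1)$, stability means $a\ne0$ and $c\ne0$. So $\cM_\theta=\C^3$ with coordinates $b,y,z$. Let $E$ be the module at the origin. We show that $\Ext^*_A(E,E)$ is infinite-dimensional. Thus Theorem~\ref{main} fails with $A$ in place of $\Pi$.

Grade $A$ by the degrees in $b,y,z$. Let $H=H_0+bH_1+\cdots$ be the matrix of Hilbert series of the spaces $e_iAe_j$. Put $s=y+z$, $p=yz$, $f=(1-s)^{-1}$, $g=(1-p)f$ and $h=(1-s+p)^{-1}$. Here $f,g,h$ are the series of $\C\langle y,z\rangle$, of its quotient by a one-sided ideal generated by $\eta$, and of $\C[y,z]$. The relations give
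$$H_0=\begin{pmatrix}f&0&f\\f&1&f-p\\0&0&1\end{pmatrix},\quad
H_0^{-1}=\begin{pmatrix}1-s&0&-1\\-1&1&p\\0&0&1\end{pmatrix},\quad
H_1=\begin{pmatrix}h&g&h\\h&g&h\\g&1&g\end{pmatrix}.$$
By the bar resolution, the graded Euler characteristic of $\Tor^A_*(E^*,E)$ is the sum of the entries of $H^{-1}$. Its coefficient at $b$ is
$$-(-s,1,p)\,H_1\,(-s,p,1)^{t}=p^2-2p-\frac{(1-y-z)^2}{(1-y)(1-z)}.$$
This is not a polynomial, which proves the claim.

\subsection{The twists are needed}
Let $Q$ have arrows $a_1,a_2\colon0\to1$, $b_1,b_2\colon1\to2$, $c\colon2\to0$, $f\colon1\to0$, $g\colon2\to1$ and loops $l_1,l_2$ at $1$. The potential
$$W=c(b_1a_2-b_2a_1)+f(l_2a_1-l_1a_2)+g(b_2l_1-b_1l_2)$$
comes from an embedding of the graph $K_{3,3}$ into $T$ with faces of lengths $4,4,10$. The perfect matchings are
\begin{align*}
I_1&=\{a_1,b_1,l_1\},&I_2&=\{a_2,b_2,l_2\},&I_3&=\{c,l_1,l_2\},\\
I_4&=\{c,f,g\},&I_5&=\{a_1,a_2,g\},&I_6&=\{b_1,b_2,f\}.
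\end{align*}
The last three give the same point of $\Delta$, which is the unit square. So $X$ is the conifold and $\nu=1$.

For $\theta(0)<0<\theta(2)$, the maximal cones correspond to $I_1\cup I_3\cup I_4$ and $I_2\cup I_3\cup I_4$. The space $\cM_\theta$ is the resolved conifold, and $\cU=\cO\oplus\cO(1)\oplus\cO(2)$. This bundle is not tilting, since $H^1(\cO(-2))\ne0$. Every arrow vanishes somewhere, so no cone of an arrow lies in the kernel of $\Psi_\theta$.

For $\theta(0)>0$ and $\theta(2)>0$, the matching $I_4$ is replaced by $I_5$, and $f$ vanishes nowhere. Deleting $f$ gives a consistent tiling, by Corollary~\ref{criterion}, and the kernel is generated by $C_f$. On the wall $\theta(0)=0$, the contractible factor is the simple module $F$ at the vertex $0$. So in the first region the kernel is generated by $K_1=\Tw_FC_f$.

\begin{thebibliography}{BKR}

\bibitem[AL]{AL} R.~Anno and T.~Logvinenko, \emph{Spherical DG-functors}, J. Eur. Math. Soc. \textbf{19} (2017).

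\bibitem[Be]{Beil} C.~Beil, \emph{Cyclic contractions of dimer algebras always exist}, Algebr. Represent. Theory \textbf{22} (2019), arXiv:1703.04450.

\bibitem[BIU]{BIU} C.~Beil, A.~Ishii and K.~Ueda, \emph{Cancellativization of dimer models}, arXiv:1301.5410.

\bibitem[Bo]{Boc} R.~Bocklandt, \emph{Consistency conditions for dimer models}, Glasgow Math. J. \textbf{54} (2012), arXiv:1104.1592.

\bibitem[BCQ]{BCQ} R.~Bocklandt, A.~Craw and A.~Quintero V\'elez, \emph{Geometric Reid's recipe for dimer models}, Math. Ann. \textbf{361} (2015).

\bibitem[BKR]{BKR} T.~Bridgeland, A.~King and M.~Reid, \emph{The McKay correspondence as an equivalence of derived categories}, J. Amer. Math. Soc. \textbf{14} (2001).

\bibitem[CI]{CI} A.~Craw and A.~Ishii, \emph{Flops of $G$-Hilb and equivalences of derived categories by variation of GIT quotient}, Duke Math. J. \textbf{124} (2004).

\bibitem[Gi]{Gin} V.~Ginzburg, \emph{Calabi-Yau algebras}, arXiv:math/0612139.

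\bibitem[Gu]{Gul} D.~Gulotta, \emph{Properly ordered dimers, R-charges, and an efficient inverse algorithm}, J. High Energy Phys. (2008), no.~10.

\bibitem[HV]{HV} A.~Hanany and D.~Vegh, \emph{Quivers, tilings, branes and rhombi}, J. High Energy Phys. (2007), no.~10.

\bibitem[IU1]{IU1} A.~Ishii and K.~Ueda, \emph{On moduli spaces of quiver representations associated with dimer models}, arXiv:0710.1898.

\bibitem[IU2]{IU2} A.~Ishii and K.~Ueda, \emph{A note on consistency conditions on dimer models}, arXiv:1012.5449.

\bibitem[IU3]{IU3} A.~Ishii and K.~Ueda, \emph{Dimer models and the special McKay correspondence}, Geom. Topol. \textbf{19} (2015), arXiv:0905.0059.

\bibitem[IU4]{IU4} A.~Ishii and K.~Ueda, \emph{Dimer models and crepant resolutions}, Hokkaido Math. J. \textbf{45} (2016), arXiv:1303.4028.

\bibitem[IN]{IN} Y.~Ito and H.~Nakajima, \emph{McKay correspondence and Hilbert schemes in dimension three}, Topology \textbf{39} (2000).

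\bibitem[Ke1]{Kel1} B.~Keller, \emph{Calabi-Yau triangulated categories}, Trends in representation theory of algebras and related topics, Eur. Math. Soc., 2008.

\bibitem[Ke2]{Kel2} B.~Keller, \emph{Deformed Calabi-Yau completions}, with an appendix by M.~Van den Bergh, J. Reine Angew. Math. \textbf{654} (2011).

\bibitem[Ki]{King} A.~King, \emph{Moduli of representations of finite-dimensional algebras}, Quart. J. Math. Oxford \textbf{45} (1994).

\bibitem[LS]{LS} S.-J.~Lee and R.-K.~Seong, \emph{Diagnosing inconsistencies in 4d $N=1$ gauge theories with explainable AI}, arXiv:2609.21867.

\bibitem[Mo]{Moz} S.~Mozgovoy, \emph{Crepant resolutions and brane tilings I: Toric realization}, arXiv:0908.3475.

\bibitem[MR]{MR} S.~Mozgovoy and M.~Reineke, \emph{On the noncommutative Donaldson-Thomas invariants arising from brane tilings}, Adv. Math. \textbf{223} (2010), arXiv:0809.0117.

\bibitem[Ne]{Nee} A.~Neeman, \emph{The connection between the K-theory localization theorem of Thomason, Trobaugh and Yao and the smashing subcategories of Bousfield and Ravenel}, Ann. Sci. \'Ecole Norm. Sup. \textbf{25} (1992).

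\bibitem[PS]{PS} C.~Peskine and L.~Szpiro, \emph{Dimension projective finie et cohomologie locale}, Publ. Math. IH\'ES \textbf{42} (1973).

\bibitem[Sc]{Sch} A.~Schrijver, \emph{Combinatorial optimization: polyhedra and efficiency}, Springer, 2003.

\bibitem[ST]{ST} P.~Seidel and R.~Thomas, \emph{Braid group actions on derived categories of coherent sheaves}, Duke Math. J. \textbf{108} (2001).

\bibitem[Th]{Tho} R.~W.~Thomason, \emph{The classification of triangulated subcategories}, Compositio Math. \textbf{105} (1997).

\end{thebibliography}

\end{document}
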